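\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\title{Automorphisms of Partially Commutative Groups:\\ Algebraic and Analytic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\inn}{\operatorname{inn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}{\operatorname{cl}}
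\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\maketitle

\begin{abstract}
We show that no closed subgroup of the outer automorphism group of a
finitely generated free pro-$p$ group is locally isomorphic to
$\SL(2,\QQ_p)$. From this we obtain an alternative for arbitrary
subgroups of $\Out(G)$, where $G$ is a partially commutative group.
Either the algebraic groups which the subgroup generates on the
nilpotent quotients of $G$ have unbounded dimension, or it is virtually
an extension of a polycyclic group by a subgroup of the arithmetic
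group $\St(L)$. In particular a subgroup of $\Out(F_n)$ has $p$-adic
analytic closure if and only if it is virtually abelian.
\end{abstract}

\tableofcontents

\subsection*{Glossary of Notation}
\begin{tabular}{lcp{9.5cm}}
$\G$, $X$, $G$ & --- & a finite simple graph, its vertex set and its partially commutative group\\
$x^\perp$ & --- & $x$ together with its neighbours\\
$[x]$ & --- & $\{y\in X\mid y^\perp=x^\perp\}$\\
$\St(L)$ & --- & the stabiliser of the lattice of closed sets\\
$V$ & --- & the block-diagonal subgroup of $\St(L)$\\
$\gamma_c$ & --- & the $c$th term of the lower central series\\
$\fg_c$ & --- & the rational Lie algebra of $G/\gamma_{c+1}G$\\
$\bO_c$ & --- & the algebraic group $\Aut(\fg_c)/\exp(\ad\fg_c)$\\
$\bH_c(\Lambda)$ & --- & the Zariski closure in $\bO_c$ of the image of $\Lambda\le\Out(G)$\\
$P$ & --- & a free pro-$p$ group of finite rank $n\ge2$\\
$H(P)$ & --- & $P/[P,P]\otimes_{\ZZ_p}\QQ_p$\\
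$\inn(g)$ & --- & the automorphism $x\mapsto gxg^{-1}$\\
$r_j(u)$ & --- & the rank of $(u-1)^j$, for a linear map $u$
\end{tabular}

\section*{Introduction}
Duncan, Kazachkov and Remeslennikov \cite{DKR} constructed an arithmetic
subgroup $\St(L)$ of the automorphism group of each partially
commutative (or right-angled Artin) group $G$. Its arithmetic structure
is compatible with that of $G$: on all the nilpotent quotients of $G$
it acts through one and the same algebraic group. This paper asks which
other groups of automorphisms behave in this way, and shows that, apart
from a polycyclic normal subgroup, they all come from $\St(L)$.

Any subgroup $\Lambda$ of $\Out(G)$ acts on the nilpotent quotient of
class $c$ and there generates a linear algebraic group $\bH_c(\Lambda)$.
We say that $\Lambda$ has \emph{finite dimension} if the dimensions of
these groups are bounded. This is so whenever the closure of $\Lambda$
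in the outer automorphism group of the pro-$p$ completion of $G$ is
$p$-adic analytic, for a single prime $p$. Theorem \ref{thm:main} says
that a subgroup of finite dimension is virtually an extension of a
polycyclic group by a subgroup of the block-diagonal part of $\St(L)$.
For a free group $F_n$ it follows that the subgroups of $\Out(F_n)$ of
finite dimension are exactly the virtually abelian ones (Corollary
\ref{cor:iff}).

The main work lies in Theorem \ref{thm:prop}, which states that the
outer automorphism group of a free pro-$p$ group of finite rank has no
closed subgroup locally isomorphic to $\SL(2,\QQ_p)$. No single
nilpotent quotient detects this, since such subgroups do act on each of
them, by Levi's theorem. The proof uses open subgroups of index $p$ and
$p^2$ instead. We compute the Jordan type of a unipotent element on the
homology of a cyclic cover of degree $p$, in terms of a lift to $\ZZ_p$
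of the character defining the cover. The answer depends on the lift,
while the cover does not.

The closest earlier results concern homomorphisms from higher-rank
lattices. Bridson and Wade \cite{BW} proved that these have finite image
in $\Out(F_n)$. Wade \cite{Wade} treated partially commutative groups,
and there are further developments in \cite{Haettel,GHL}. These theorems
depend on the geometry of $\Out(F_n)$, and they assume that the acting
group has few normal subgroups or few actions on hyperbolic spaces. We
assume nothing about the isomorphism type of $\Lambda$. As far as we
know, our result is new even for free subgroups of rank two of
$\Out(F_n)$.

The passage to nilpotent quotients follows Bass and Lubotzky \cite{BL}
and Wade \cite{Wade}. The groups $\bH_c(\Lambda)$ are of the kind studied
by Hain \cite{Hain} for mapping class groups, and representations on the
homology of finite covers are the subject of \cite{GL}. The module used
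in Section \ref{sec:module} is the classical Alexander, or Iwasawa,
module. For comparison, Chen and Deligne \cite{CD} show that in rank two
the outer action of $\SL(2,\ZZ)$ on finite \emph{metabelian} quotients
is by congruence quotients.

Two questions are left open. We do not decide for which graphs
$\Aut(G)$ is linear as an abstract group. Also, Theorem \ref{thm:prop}
says nothing about $p$-adic Lie groups whose simple factors are all
anisotropic, although this does not affect the results on discrete
groups.

\section{Preliminaries}
\subsection{Partially Commutative Groups}\label{sec:pc}
Let $\G$ be a finite simple graph with vertex set $X$. The group
$G=G(\G)$ is generated by $X$, subject to the relations that adjacent
vertices commute. For $Y\subseteq X$ the subgroup $G(Y)=\langle Y\rangle$
is a retract of $G$, by the map which kills $X\setminus Y$.
Automorphisms act on the left.

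Write $x\le y$ if $x^\perp\setminus\{x\}\subseteq y^\perp$. This is a
preorder. Each of its equivalence classes is either a simplex of the
form $[x]$, or a set of at least two pairwise non-adjacent vertices
having the same neighbours \cite[Lemma 2.3]{CV}. We call a class of the
second kind \emph{free}.

Let $\Aut^0(G)$ be the group generated by the following automorphisms:
\begin{enumerate}
\item the inversions $x\mapsto x^{-1}$;
\item the transvections $x\mapsto xy$, where $x\le y$ and $x\neq y$;
\item the elementary conjugating automorphisms, which conjugate one
component of $\G\setminus z^\perp$ by a vertex $z$.
\end{enumerate}
In each case the remaining vertices are fixed. This group contains
$\Inn(G)$ and has finite index in $\Aut(G)$, by the theorem of Laurence
and Servatius \cite{Laurence,Servatius}. Its image in $\Out(G)$ is
denoted $\Out^0(G)$. It acts on $G/[G,G]=\ZZ^X$ by block-triangular
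matrices, with one diagonal block for each class of $\le$.

Put $\cl(x)=\{y\in X\mid x^\perp\subseteq y^\perp\}$, so that
$G(\cl(x))$ is free abelian. The group $\St(L)$ consists of the
automorphisms which preserve every $G(\cl(x))$. It is shown in
\cite{DKR} that $\St(L)$ acts faithfully on $\ZZ^X$ and is an arithmetic
group, namely the semidirect product of a unipotent group and
\[
V=\prod_{[x]}\GL(|[x]|,\ZZ).
\]
We regard $\St(L)$ as a subgroup of $\Out(G)$. Taking the diagonal
blocks of the classes which are not free defines a homomorphism
\[
\pi:\Out^0(G)\to V.
\]
The other diagonal blocks come from automorphisms of free groups. The
maps which show this are composites of the familiar exclusion and
restriction maps of \cite{CV,Wade}. We need an explicit formula for them.

\begin{lem}\label{lem:rho}
Let $C$ be a free class and let $r:G\to G(C)$ be the retraction. Then
$\phi\mapsto r\circ\phi|_{G(C)}$ induces a homomorphism
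$\rho_C:\Out^0(G)\to\Out(G(C))$. The action of $\rho_C(\phi)$ on $\ZZ^C$
is the diagonal block of $\phi$ belonging to $C$.
\end{lem}
\begin{proof}
Fix $x\in C$ and let $D=\{y\in X\mid y\le x\}$. If $y\notin D$ and
$y\le z$ then $z\notin D$. Hence the generators of $\Aut^0(G)$ and their
inverses preserve the kernel of the retraction onto $G(D)$, and
$\Aut^0(G)$ acts on $G(D)$.

We check that each generator takes $G(C)$ to a conjugate in $G(D)$. This
is clear for inversions. It holds for a transvection $y\mapsto yz$
because, if $y\in C$, then either $z\in C$ or $z\notin D$. It is also
clear for an elementary conjugating automorphism by $z$, if $z\in C$ or
$z\notin D$. If $z\in D\setminus C$ then $x\not\le z$, so $x$ has a
neighbour $w\notin z^\perp$. Either $z$ is adjacent to all of $C$, or
$C$ lies in the component of $w$ in $\G\setminus z^\perp$. In both cases
$G(C)$ is sent to a conjugate.

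Thus every $\phi\in\Aut^0(G)$ induces a map $G(C)\to G(D)$ of the form
$\inn(g)\circ\alpha$, with $\alpha\in\Aut(G(C))$. Then
$r\circ\phi|_{G(C)}=\inn(r(g))\circ\alpha$. So the outer class of
$\alpha$ is determined by $\phi$, is multiplicative in $\phi$, and is
trivial when $\phi$ is inner. The last statement is immediate.
\end{proof}

\subsection{The Dimension of a Subgroup}\label{sec:dim}
The group $G/\gamma_{c+1}G$ is torsion-free nilpotent. Let $\fg_c$ be
its rational Mal'cev Lie algebra. The Zariski closure of $\Inn(G)$ in
$\Aut(\fg_c)$ is the normal unipotent subgroup $\exp(\ad\fg_c)$. The
quotient $\bO_c$ is a linear algebraic group over $\QQ$, and $\Out(G)$
maps to $\bO_c(\QQ)$. The kernel of $\bO_c\to\bO_1=\GL(\QQ^X)$ is
unipotent.

\begin{defn}
For $\Lambda\le\Out(G)$ let $\bH_c(\Lambda)$ be the Zariski closure of
the image of $\Lambda$ in $\bO_c$. The \emph{dimension} of $\Lambda$ is
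$\sup_c\dim\bH_c(\Lambda)$.
\end{defn}

Passing to a subgroup of finite index does not change the dimension. The
maps $\bH_{c+1}(\Lambda)\to\bH_c(\Lambda)$ are surjective, and their
kernels are unipotent and so connected. Hence, if $\Lambda$ has finite
dimension, these maps are isomorphisms for large $c$. We then write
$\bH(\Lambda)$ for the stable value and call it the \emph{hull} of
$\Lambda$.

Let $J_c$ be the kernel of $\Out(G)\to\Out(G/\gamma_{c+1}G)$. We use the
following result.

\begin{thm}[Wade \cite{Wade}]\label{thm:wade}
The intersection of the groups $J_c$ is trivial and each $J_c/J_{c+1}$,
$c\ge1$, is a finitely generated free abelian group.
\end{thm}

\begin{lem}\label{lem:embed}
If $\Lambda$ has finite dimension then it embeds in its hull,
$\Lambda\cap J_1$ is polycyclic, and every soluble subgroup of $\Lambda$
is polycyclic.
\end{lem}
\begin{proof}
Suppose that $\phi\in\Out(G)$ is trivial in $\bO_c$. Then $\phi\in J_1$,
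and $\phi$ acts on $G/\gamma_{c+1}G$ as conjugation by an element of the
Mal'cev completion. So a power of $\phi$ lies in $J_c$, and $\phi\in J_c$
because $J_1/J_c$ is torsion-free. Therefore the kernel of
$\Lambda\to\bH_c(\Lambda)$ is $\Lambda\cap J_c$. For large $c$ this does
not depend on $c$, so it is trivial, and $\Lambda\cap J_1$ embeds in the
polycyclic group $J_1/J_c$. Finally $\Lambda/(\Lambda\cap J_1)$ embeds in
$\GL(|X|,\ZZ)$, whose soluble subgroups are polycyclic by Mal'cev's
theorem.
\end{proof}

\begin{prop}\label{prop:St}
The group $\St(L)$ has finite dimension. The Lie algebra of its hull has
Levi subalgebra $\bigoplus_{[x]}\fsl(|[x]|,\QQ)$.
\end{prop}
\begin{proof}
An element of $\St(L)$ sends each vertex to a product of powers of
commuting vertices. It therefore preserves the span of the elements
$\log x$, $x\in X$, and acts on this span as it does on $\QQ^X$. As the
span generates $\fg_c$, the Zariski closure of $\St(L)$ in $\Aut(\fg_c)$
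is isomorphic to its closure in $\GL(\QQ^X)$. Hence so is
$\bH_c(\St(L))$. The second statement follows from the description of
$\St(L)$ in Section \ref{sec:pc}.
\end{proof}

Let $\widehat G$ be the pro-$p$ completion of $G$. The group
$\Out(\widehat G)$ is profinite and virtually pro-$p$, and it maps
continuously to each $\bO_c(\QQ_p)$. The \emph{$p$-closure} of $\Lambda$
is the closure of its image in $\Out(\widehat G)$. We refer to
\cite{DDMS} for the basic theory of $p$-adic analytic groups.

\begin{lem}\label{lem:analytic}
If the $p$-closure of $\Lambda$ is $p$-adic analytic, for some prime $p$,
then $\Lambda$ has finite dimension.
\end{lem}
\begin{proof}
Let the $p$-closure have dimension $d$. Its image in
$\bH_c(\Lambda)(\QQ_p)$ is a Zariski dense analytic group whose Lie
algebra $\fh$ has dimension at most $d$. Thus
$\Lie\bH_c(\Lambda)\otimes\QQ_p$ is the smallest algebraic Lie algebra
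containing $\fh$, and its derived algebra is $[\fh,\fh]$
\cite[Corollary 7.9]{Borel}. The abelianisation of the identity
component of $\bH_c(\Lambda)$ is the product of a torus and a vector
group. The torus has dimension at most $|X|$, since the kernel of
$\bO_c\to\bO_1$ is unipotent. The vector group is spanned by the image
of $\fh$. Hence $\dim\bH_c(\Lambda)\le2d+|X|$.
\end{proof}

\subsection{Free pro-$p$ Groups}\label{sec:module}
Let $P$ be a free pro-$p$ group of rank $n\ge2$. When dealing with
profinite groups we take subgroups to be closed and homomorphisms to be
continuous. The $\QQ_p$-Lie algebra $\fp_c$ of $P/\gamma_{c+1}P$ is free
nilpotent of class $c$. The graded ring
$\mathcal L=\bigoplus_j\mathcal L_j$, where
$\mathcal L_j=\gamma_jP/\gamma_{j+1}P$, is a free Lie algebra over
$\ZZ_p$. Both $\mathcal L$ and $\mathcal L/p\mathcal L$ have trivial
centre. The next lemma is the pro-$p$ form of an argument in
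\cite{BL,BW}.

\begin{lem}\label{lem:inner}
If $\phi\in\Aut(P)$ induces an element of $\exp(\ad\fp_c)$ for every $c$
then $\phi$ is inner.
\end{lem}
\begin{proof}
Certainly $\phi$ is trivial modulo $\gamma_2P$. Suppose that it is
trivial modulo $\gamma_{j+1}P$, and that it acts on $\fp_{j+1}$ as
$\exp(\ad y)$. As $\mathcal L$ has trivial centre, $y$ lies in the $j$th
term of the lower central series of $\fp_{j+1}$. The class $\bar y$ of
$y$ in $\mathcal L_j\otimes\QQ_p$ satisfies
$[\bar y,\mathcal L_1]\subseteq\mathcal L_{j+1}$. As
$\mathcal L/p\mathcal L$ has trivial centre, $\bar y\in\mathcal L_j$. So,
after multiplying $\phi$ by $\inn(g_j)$ for a suitable
$g_j\in\gamma_jP$, we may assume that $\phi$ is trivial modulo
$\gamma_{j+2}P$. Repeat this for $j=1,2,\ldots$. The product of the
elements $g_j$ converges, and the lemma follows.
\end{proof}

Let $v:P\to\ZZ_p$ be a surjective homomorphism with kernel $N$, and
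choose $t\in P$ with $v(t)=1$. We also write $v$ for the linear forms
induced on $H(P)$ and on $\fp_c$. The group $M=N/[N,N]$ is a module over
$\cO=\ZZ_p[[T]]$, where $1+T$ acts as $\inn(t)$.

Extend $t$ to a basis $t,x_1,\ldots,x_{n-1}$ of $P$ with $v(x_i)=0$. The
images of the $x_i$ generate $M$ as a module. They form a basis, since
$P$ maps onto $\cO^{n-1}\rtimes\ZZ_p$ with the $x_i$ going to the
standard basis. This gives the following facts.
\begin{enumerate}
\item $M$ is a free $\cO$-module of rank $n-1$, and
$(M/TM)\otimes\QQ_p$ is the kernel of $v$ on $H(P)$.
\item $P/[N,N]=M\rtimes\ZZ_p$, and $\gamma_{c+1}(M\rtimes\ZZ_p)=T^cM$ for
$c\ge1$.
\item An automorphism $\phi$ with $v\circ\phi=v$ acts $\cO$-linearly on
$M$. In particular $\inn(g)$ acts as $(1+T)^{v(g)}$.
\end{enumerate}
We say that an automorphism as in 3 \emph{fixes} $v$.

\section{Subgroups of Finite Dimension}
\subsection{The Main Theorems}
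\begin{thm}\label{thm:main}
Let $\Lambda$ be a subgroup of $\Out(G)$ of finite dimension. Then
$\Lambda$ has a subgroup $\Lambda_0\le\Out^0(G)$ of finite index such
that the kernel of
\[
\pi:\Lambda_0\to V\le\St(L)
\]
is polycyclic. Moreover $\pi$ embeds every Levi subalgebra of
$\Lie\bH(\Lambda)$ in $\bigoplus_{[x]}\fsl(|[x]|,\QQ)$.
\end{thm}

By Proposition \ref{prop:St} the last bound is attained by $\St(L)$
itself. The proof is given in Section \ref{sec:general}. It rests on the
following theorem, which occupies the next two subsections.

\begin{thm}\label{thm:prop}
Let $P$ be a free pro-$p$ group of finite rank. No closed subgroup of
$\Out(P)$ is a $p$-adic analytic group with Lie algebra
$\fsl(2,\QQ_p)$.
\end{thm}

\subsection{Linearisation along a Character}
\begin{defn}
A closed subgroup $A$ of $\Aut(P)$ is \emph{admissible} if it contains
$\Inn(P)$ and $A/\Inn(P)$ is $p$-adic analytic with semisimple Lie
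algebra.
\end{defn}

We note two properties of an admissible group $A$. First, every
continuous finite-dimensional $\QQ_p$-representation of $A/\Inn(P)$ is
completely reducible. Indeed, by Weyl's theorem this holds on an open
normal subgroup, and we may then average over the finite quotient.

Secondly, let $K$ be an open normal subgroup of $P$ and let $A_K$ be its
stabiliser, which is open in $A$. Then the image of $A_K$ in $\Aut(K)$ is
admissible. To see this, note that the quotient of $A_K$ by the
conjugations by elements of $K$ has a finite normal subgroup with
quotient $A_K/\Inn(P)$. It is therefore analytic with semisimple Lie
algebra, and the same is true of its image in $\Out(K)$.

Keep the notation $v$, $t$, $N$, $M$ of Section \ref{sec:module}, and put
$R_c=\QQ_p[T]/(T^c)$. The ring $R_c$ contains $(1+T)^a$ for every
$a\in\QQ_p$.

\begin{lem}\label{lem:linear}
Let $A$ be admissible and let $\phi\in A$ fix $v$. Let $\phi_0$ be the
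map induced by $\phi$ on the kernel of $v$ in $H(P)$. For every $c\ge2$
there are $a_c\in\QQ_p$ and an $R_c$-basis of $M_c=M\otimes_{\cO}R_c$ in
which the matrix of $\phi$ is $(1+T)^{a_c}$ times a matrix of $\phi_0$.
\end{lem}
\begin{proof}
Let $\bA$ be the Zariski closure of the image of $A$ in $\Aut(\fp_c)$,
and let $\bI=\exp(\ad\fp_c)$ be the closure of $\Inn(P)$. The group
$A/\Inn(P)$ has dense image in $\bA/\bI$. So a faithful representation of
$\bA/\bI$ is completely reducible, and $\bA/\bI$ is reductive. Hence
$\bI$ is the unipotent radical of $\bA$. By Mostow's theorem
\cite{Mostow}, $\bA=\bI\rtimes\bR$ for a reductive subgroup $\bR$ defined
over $\QQ_p$. On $\fp_c$ we may therefore write
\[
\phi=\exp(\ad y)\circ\ell,\qquad y\in\fp_c,\quad\ell\in\bR(\QQ_p).
\]
Choose an $\bR$-invariant complement $U$ to $[\fp_c,\fp_c]$ in $\fp_c$.

Let $\fn$ be the kernel of $v$ on $\fp_c$. The Lie algebra
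$\fp_c/[\fn,\fn]$ is that of the group
\[
P/[N,N]\gamma_{c+1}P=(M/T^cM)\rtimes\ZZ_p .
\]
Thus $\fn/[\fn,\fn]=M_c$, with $1+T$ acting as $\exp(\ad\log t)$. Since
$y\equiv v(y)\log t$ modulo $\fn$, the automorphism $\exp(\ad y)$ acts on
$M_c$ as $(1+T)^{v(y)}$.

The automorphisms $\ell$ and $\phi$ agree on $H(P)$. So $\ell$ preserves
$\fn$ and fixes $\log t$ modulo $\fn$, and it acts $R_c$-linearly on
$M_c$. The subspace $U\cap\fn$ is invariant under $\ell$ and maps
isomorphically onto $M_c/TM_c$, which is the kernel of $v$ in $H(P)$. By
Nakayama's lemma a basis of $U\cap\fn$ maps to an $R_c$-basis of the free
module $M_c$. In this basis the matrix of $\ell$ is a matrix of $\phi_0$.
Take $a_c=v(y)$.
\end{proof}

\begin{cor}\label{cor:rank}
In Lemma \ref{lem:linear} suppose also that $\phi_0$ is unipotent. Then
$a_c=a$ is independent of $c$, and $(n-1)a\in\ZZ_p$. If $a=0$ then, for
all $j\ge1$, the rank of $(\phi-1)^j$ on $M$ over the field of fractions
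of $\cO$ is $r_j(\phi_0)$.
\end{cor}
\begin{proof}
The trace of $\phi$ on $M$ lies in $\cO$ and is congruent to
$(n-1)(1+T)^{a_c}$ modulo $T^c$. Comparing coefficients of $T$ gives the
first statement. Suppose that $a=0$ and let $s=r_j(\phi_0)$. Over each
$R_c$ the matrix of $(\phi-1)^j$ is conjugate to a constant matrix of
rank $s$. So its minors of order $s+1$ vanish modulo every power of $T$,
and hence are zero. Some minor of order $s$ is non-zero modulo $T$.
\end{proof}

\subsection{Jordan Blocks in Covers of Degree $p$}
Let $\phi^*$ denote the map induced by $\phi$ on the dual space
$H(P)^*=\Hom(P,\QQ_p)$.

\begin{prop}\label{prop:formula}
Let $A$ be admissible, let $\phi\in A$ act unipotently on $H(P)$, and put
$\psi=\phi^{p(n-1)}$. Let $v:P\to\ZZ_p$ be a surjection fixed by $\phi$
and let $K=v^{-1}(p\ZZ_p)$. Then $\psi$ acts unipotently on $H(K)$ and,
for all $j\ge1$,
\begin{equation}\label{eq:formula}
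r_j(\psi|H(K))=p\,r_j(\phi|H(P))-(p-1)\,\varepsilon_j(v),
\end{equation}
where $\varepsilon_j(v)=1$ if $v$ lies in the image of $(\phi^*-1)^j$,
and $\varepsilon_j(v)=0$ otherwise.
\end{prop}
\begin{proof}
Let $\phi_0$ be as in Lemma \ref{lem:linear} and put $s_j=r_j(\phi_0)$.
The dual of the kernel of $v$ is $H(P)^*/\QQ_pv$, so
\begin{equation}\label{eq:s}
s_j=r_j(\phi|H(P))-\varepsilon_j(v).
\end{equation}
Let $a$ be given by Corollary \ref{cor:rank}. Then $b=p(n-1)a$ lies in
$p\ZZ_p$, so $t^b\in K$. Put $\theta=\psi\circ\inn(t^{-b})$. This element
of $A$ fixes $v$ and agrees with $\psi$ on $H(P)$ and on $H(K)$. On each
$M_c$ it has the constant matrix $\phi_0^{p(n-1)}$, which has the same
Jordan type as $\phi_0$. By Corollary \ref{cor:rank}, $(\theta-1)^j$ has
rank $s_j$ on $M$ over the field of fractions of $\cO$. In particular
$\theta$ is unipotent on $M$.

We now regard $M$ as a module attached to $K$. The group $K$ is free
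pro-$p$, and $v/p:K\to\ZZ_p$ is a surjection with the same kernel $N$.
The construction of Section \ref{sec:module}, applied to $K$, $v/p$ and
$t^p$, gives the same group $M$, now as a module over
\[
\cO_1=\ZZ_p[[T_1]],\qquad T_1=(1+T)^p-1.
\]
As $\cO$ is free of rank $p$ over $\cO_1$, the rank of $(\theta-1)^j$
over the field of fractions of $\cO_1$ is $ps_j$.

The image of $A_K$ in $\Aut(K)$ is admissible and contains $\theta|_K$.
The map $\theta_0$ induced by $\theta$ on $(M/T_1M)\otimes\QQ_p$ is
unipotent. So Corollary \ref{cor:rank} applies to $K$. The exponent
occurring there is zero, because $\theta$ is unipotent on $M$ and so has
constant trace over $\cO_1$. We conclude that
\begin{equation}\label{eq:theta}
r_j(\theta_0)=ps_j .
\end{equation}
Here $\theta_0$ is the restriction of $\psi$ to the kernel of $v$ in
$H(K)$.

The cyclic group $P/K$ acts on $H(K)$, and this action commutes with
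$\psi$ because $\psi$ fixes $v$. Hence there is a $\psi$-invariant
decomposition $H(K)=H(K)^{P/K}\oplus W$, where $W$ is the sum of the
non-trivial isotypic components. The natural map $H(K)\to H(P)$ kills $W$
and is an isomorphism on the first summand. So the kernel of $v$ in
$H(K)$ is the direct sum of $W$ and the kernel of $v$ in $H(P)$. From
\eqref{eq:theta}, $\psi$ is unipotent on $W$ and $r_j(\psi|W)=(p-1)s_j$.
Therefore $\psi$ is unipotent on $H(K)$ and
\[
r_j(\psi|H(K))=r_j(\phi|H(P))+(p-1)s_j .
\]
Substituting \eqref{eq:s} gives \eqref{eq:formula}.
\end{proof}

The left side of \eqref{eq:formula} depends only on $v$ modulo $p$. We
use this twice, first for $P$ and then for $K$.

\begin{lem}\label{lem:equal}
Let $A$ be admissible and let $\phi\in A$ act unipotently on $H(P)$. Then
all the Jordan blocks of $\phi$ on $H(P)$ have the same size.
\end{lem}
\begin{proof}
Let $k+1$ be the size of the largest block. We may assume that $k\ge1$.
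Let $I$ be the image of $(\phi^*-1)^k$ and let $Z$ be the kernel of
$\phi^*-1$. Then $0\neq I\subseteq Z$. The dimension of $I$ is the number
of blocks of size $k+1$, and that of $Z$ is the total number of blocks.

Suppose that $I\ne Z$. After rescaling we may choose a surjection
$v:P\to\ZZ_p$ belonging to $I$, and a homomorphism $w:P\to\ZZ_p$
belonging to $Z\setminus I$. Then $v'=v+pw$ is a surjection fixed by
$\phi$, and it defines the same subgroup $K$ as $v$. However
$\varepsilon_k(v)=1$ and $\varepsilon_k(v')=0$. This contradicts
\eqref{eq:formula}.
\end{proof}

\begin{prop}\label{prop:nounip}
If $A$ is admissible then no element of $A$ induces a non-trivial
unipotent map of $H(P)$.
\end{prop}
\begin{proof}
Suppose that $\phi\in A$ does. By Lemma \ref{lem:equal} it has $r$ blocks
of size $k+1$, where $k\ge1$ and $n=(k+1)r$. Choose a surjection
$v:P\to\ZZ_p$ in the image of $(\phi^*-1)^k$. It is fixed by $\phi$. Let
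$K$ and $\psi$ be as in Proposition \ref{prop:formula}. Then
\[
r_{k+1}(\psi|H(K))=0,\qquad r_k(\psi|H(K))=pr-(p-1)>0 .
\]
Apply Lemma \ref{lem:equal} to $K$, the image of $A_K$ and $\psi|_K$. It
shows that $\psi$ has $pr-(p-1)$ blocks on $H(K)$, all of size $k+1$. By
Schreier's formula $K$ has rank $pn-(p-1)$. Hence
\[
pn-(p-1)=(k+1)\bigl(pr-(p-1)\bigr)=pn-(k+1)(p-1).
\]
This forces $k=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
In rank at most one the group $\Out(P)$ is abelian, so assume that
$n\ge2$. Let $S\le\Out(P)$ be closed and analytic with Lie algebra
$\fsl(2,\QQ_p)$. Its preimage in $\Aut(P)$ is admissible.

Suppose that the Lie algebra of $S$ acts non-trivially on $H(P)$. Then a
non-zero nilpotent element $e$ of it acts as a non-zero nilpotent map.
For large $m$ the element $\exp(p^me)$ of $S$ is defined and acts as a
non-trivial unipotent map, contrary to Proposition \ref{prop:nounip}.

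Therefore an open subgroup $S_0$ of $S$ acts trivially on $H(P)$. For
each $c$ the image of $S_0$ in $\Aut(\fp_c)/\exp(\ad\fp_c)$ lies in a
unipotent group. The Lie algebra of this image is both nilpotent and a
quotient of $\fsl(2,\QQ_p)$, so it is zero. The image is thus finite,
and hence trivial. By Lemma \ref{lem:inner} we have $S_0=1$, which is
absurd.
\end{proof}

\subsection{Free Groups}
\begin{prop}\label{prop:free}
Let $F$ be a free group of finite rank at least two. Every subgroup
$\Lambda$ of $\Out(F)$ of finite dimension is virtually soluble.
\end{prop}
\begin{proof}
Let $\bH=\bH(\Lambda)$. By Lemma \ref{lem:embed} it suffices to show that
$\Lie\bH$ is soluble. Suppose that it is not, and let $\mathfrak l\ne0$
be a Levi subalgebra. This splits over some number field, and a number
field embeds in $\QQ_p$ for infinitely many $p$. Fix a prime $p$ for
which $\mathfrak l\otimes\QQ_p$ is split.

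Let $P$ be the pro-$p$ completion of $F$, so that
$\fp_c=\fg_c\otimes\QQ_p$, and let $\cG\le\Out(P)$ be the $p$-closure of
$\Lambda$. By continuity $\cG$ maps into $\bH_c(\Lambda)(\QQ_p)$ for each
$c$. For large $c$ these groups are all identified with $\bH(\QQ_p)$. An
element of the kernel of $\cG\to\bH(\QQ_p)$ is therefore trivial in every
$\bO_c(\QQ_p)$, and so is trivial by Lemma \ref{lem:inner}. Thus $\cG$ is
isomorphic to a compact subgroup of $\bH(\QQ_p)$, and it is $p$-adic
analytic.

The Lie algebra $\fh$ of $\cG$ is normalised by the Zariski dense
subgroup $\Lambda$, so it is an ideal of $\Lie\bH\otimes\QQ_p$. If $\fh$
were soluble then $\cG$ would have a soluble open subgroup, and $\Lie\bH$
would be soluble. Hence some simple ideal $\mathfrak l_1$ of
$\mathfrak l\otimes\QQ_p$ lies in the sum of $\fh$ and the radical of
$\Lie\bH\otimes\QQ_p$. The image of $\mathfrak l_1$ modulo $\fh$ is then
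soluble, and so zero: that is, $\mathfrak l_1\subseteq\fh$.

As $\mathfrak l_1$ is split it contains a copy of $\fsl(2,\QQ_p)$. This
subalgebra of $\fh$ is the Lie algebra of a closed subgroup of $\cG$,
contradicting Theorem \ref{thm:prop}.
\end{proof}

\subsection{Arbitrary Graphs}\label{sec:general}
\begin{lem}\label{lem:image}
Let $C$ be a free class. If $\Lambda\le\Out^0(G)$ has finite dimension
then so has the subgroup $\rho_C(\Lambda)$ of $\Out(G(C))$.
\end{lem}
\begin{proof}
Let $\ff_c$ be the Lie algebra of the class $c$ quotient of $G(C)$. Let
$i:\ff_c\to\fg_c$ and $r:\fg_c\to\ff_c$ be induced by the inclusion and
the retraction. Let $\bA$ be the Zariski closure in $\Aut(\fg_c)$ of the
preimage of $\Lambda$ in $\Aut(G)$.

For $\phi\in\bA$ the endomorphism $r\phi i$ of $\ff_c$ acts on the
abelianisation as a diagonal block of an invertible block-triangular
matrix. It is therefore an automorphism. So $\phi\mapsto r\phi i$ defines
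a morphism of varieties
\[
\bA\to\Aut(\ff_c)/\exp(\ad\ff_c).
\]
By Lemma \ref{lem:rho} this is multiplicative on a dense subgroup, so it
is a homomorphism. It kills $\Inn(G)$ and hence $\exp(\ad\fg_c)$. Thus it
induces a surjection from $\bH_c(\Lambda)$ to $\bH_c(\rho_C(\Lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Lambda\cap\Out^0(G)$ has finite index in $\Lambda$ and finite
dimension. By Lemma \ref{lem:image} and Proposition \ref{prop:free} it
has a subgroup $\Lambda_0$ of finite index such that $\rho_C(\Lambda_0)$
is soluble for every free class $C$.

The hull of $\Lambda_0$ has finite index in that of $\Lambda$. It acts on
$\QQ^X$, with unipotent kernel, by block-triangular matrices. By Lemma
\ref{lem:rho} the diagonal blocks of the free classes form soluble
groups. The remaining diagonal blocks define a homomorphism
\[
\bH(\Lambda_0)\to\prod_{[x]}\GL(|[x]|)
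\]
which extends $\pi$, and whose kernel is therefore soluble. This proves
the statement about Levi subalgebras. By Lemma \ref{lem:embed} the kernel
of $\pi$ on $\Lambda_0$ embeds in this soluble group, and by the same
lemma it is polycyclic.
\end{proof}

\subsection{Consequences}
When $V$ is finite the theorem gives a complete classification.

\begin{cor}\label{cor:iff}
Suppose that $x^\perp\ne y^\perp$ for all distinct vertices $x,y$ of
$\G$. The following conditions on a subgroup $\Lambda$ of $\Out(G)$ are
equivalent.
\begin{enumerate}
\item $\Lambda$ is virtually polycyclic.
\item The $p$-closure of $\Lambda$ is $p$-adic analytic for every prime
$p$.
\item The $p$-closure of $\Lambda$ is $p$-adic analytic for some prime
$p$.
\item $\Lambda$ has finite dimension.
\end{enumerate}
If $G$ is free they hold if and only if $\Lambda$ is virtually abelian.
\end{cor}
\begin{proof}
The closure of a polycyclic subgroup of a pro-$p$ group has finite rank,
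and so is analytic. As $\Out(\widehat G)$ is virtually pro-$p$, 1 implies
2. Clearly 2 implies 3, and 3 implies 4 by Lemma \ref{lem:analytic}.
Since $V$ is finite, Theorem \ref{thm:main} shows that 4 implies 1. The
last statement follows because soluble subgroups of $\Out(F_n)$ are
finitely generated and virtually abelian \cite{BFH}.
\end{proof}

In particular, a subgroup of $\Out(F_n)$ which is not virtually abelian
has linear quotients whose Zariski closures have a fixed reductive
quotient and unipotent radicals of unbounded dimension. This applies
even if the subgroup acts faithfully on homology. It covers the
subgroups of braid groups modulo their centres and of mapping class
groups of punctured surfaces, since these embed in groups $\Out(F_n)$.

For an arbitrary graph the theorem restricts the actions of all groups
which have few linear representations or few $p$-quotients.

\begin{cor}\label{cor:abstract}
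Let $\Delta$ be a finitely generated group satisfying one of the
following conditions.
\begin{enumerate}
\item The Zariski closures of the images of the finite-dimensional
rational representations of $\Delta$ have bounded dimension.
\item For some prime $p$, every subgroup of finite index in $\Delta$ has
$p$-adic analytic pro-$p$ completion.
\end{enumerate}
Then the image of every homomorphism $\Delta\to\Out(G)$ is virtually an
extension of a polycyclic group by a subgroup of $\St(L)$.
\end{cor}
\begin{proof}
In the first case the image has finite dimension, because each $\bO_c$
has a faithful representation over $\QQ$. In the second case a subgroup
of finite index in $\Delta$ maps into a pro-$p$ subgroup of
$\Out(\widehat G)$. The closure of its image is a quotient of its pro-$p$
completion, so Lemma \ref{lem:analytic} applies. Now use Theorem
\ref{thm:main}.
\end{proof}

Finally, every open subgroup of $\SL(n,\ZZ_p)$, $n\ge2$, contains a
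closed subgroup with Lie algebra $\fsl(2,\QQ_p)$. So Theorem
\ref{thm:prop} has the following consequence.

\begin{cor}
Let $P$ be a free pro-$p$ group of rank $n\ge2$. The map
$\Out(P)\to\GL(n,\ZZ_p)$ has no continuous homomorphic section over any
open subgroup of $\SL(n,\ZZ_p)$.
\end{cor}

\begin{thebibliography}{99}
\bibitem{BL} H. Bass and A. Lubotzky, Linear-central filtrations on
groups, in \emph{The Mathematical Legacy of Wilhelm Magnus}, Contemp.
Math. 169 (1994), 45--98.
\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, Solvable subgroups of
$\Out(F_n)$ are virtually Abelian, \emph{Geom. Dedicata} 104 (2004),
71--96.
\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd edition,
Springer, 1991.
\bibitem{BW} M. R. Bridson and R. D. Wade, Actions of higher-rank
lattices on free groups, \emph{Compos. Math.} 147 (2011), 1573--1580.
\bibitem{CV} R. Charney and K. Vogtmann, Finiteness properties of
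automorphism groups of right-angled Artin groups, \emph{Bull. Lond. Math.
Soc.} 41 (2009), 94--102.
\bibitem{CD} W. Y. Chen and P. Deligne, Arithmetic monodromy actions on
pro-metabelian fundamental groups of once-punctured elliptic curves,
preprint, 2017.
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ Groups}, 2nd edition, Cambridge University Press,
1999.
\bibitem{DKR} A. J. Duncan, I. V. Kazachkov and V. N. Remeslennikov,
Automorphisms of partially commutative groups I: Linear subgroups,
\emph{Groups Geom. Dyn.} 4 (2010), 739--757.
\bibitem{GL} F. Grunewald and A. Lubotzky, Linear representations of the
automorphism group of a free group, \emph{Geom. Funct. Anal.} 18 (2009),
1564--1608.
\bibitem{GHL} V. Guirardel, C. Horbez and J. L\'ecureux, Cocycle
superrigidity from higher rank lattices to $\Out(F_N)$,
arXiv:2005.07477.
\bibitem{Haettel} T. Haettel, Hyperbolic rigidity of higher rank
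lattices, with an appendix by V. Guirardel and C. Horbez,
arXiv:1607.02004.
\bibitem{Hain} R. Hain, Infinitesimal presentations of the Torelli
groups, \emph{J. Amer. Math. Soc.} 10 (1997), 597--651.
\bibitem{Laurence} M. R. Laurence, A generating set for the automorphism
group of a graph group, \emph{J. London Math. Soc.} 52 (1995), 318--334.
\bibitem{Mostow} G. D. Mostow, Fully reducible subgroups of algebraic
groups, \emph{Amer. J. Math.} 78 (1956), 200--221.
\bibitem{Servatius} H. Servatius, Automorphisms of graph groups,
\emph{J. Algebra} 126 (1989), 34--60.
\bibitem{Wade} R. D. Wade, Johnson homomorphisms and actions of
higher-rank lattices on right-angled Artin groups, \emph{J. London Math.
Soc.} 88 (2013), 860--882.
\end{thebibliography}

\end{document}
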